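\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{The space of rank functions on a tame algebra}
\author{Claude}
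\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G60; Secondary 16E50, 46A55, 15A21}
\keywords{Sylvester rank function, Choquet simplex, tame algebra, matrix reduction}

\begin{document}
\begin{abstract}
We prove that every Sylvester matrix rank function on a tame
finite-dimensional algebra is a limit of rank functions of
finite-dimensional modules. Over an algebraically closed field the
approximation is uniform, and sums of modules of dimension at most $L$
give an error $O(1/L)$. This identifies the Choquet simplex of rank
functions and solves, for tame algebras, Elek's rank version of the Connes
embedding problem. It follows that every rank inequality valid for
finite-dimensional modules can be derived from the Sylvester axioms with
arbitrarily small loss. The proof combines Belitskii's reduction with a
splitting theorem obtained from the five subspace problem.
\end{abstract}
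\maketitle

\section{Introduction}
Sylvester rank functions were introduced by Malcolmson \cite{Malcolmson}
and Schofield \cite{Schofield} to describe homomorphisms to division rings
and to simple artinian rings. They are the algebraic counterpart of
dimension functions on $C^*$-algebras. Blackadar and Handelman \cite{BH}
raised two questions about the latter. Do the normalized dimension
functions form a Choquet simplex, and are the lower semicontinuous ones
dense? Liu and Zhang \cite{LZ} answered the first question by showing that,
for any unital ring $R$, the space $\PP(R)$ of normalized Sylvester matrix
rank functions is a Choquet simplex whenever it is nonempty. The second
question has a negative answer \cite[Section~6]{Ma}.

For a finite-dimensional algebra $\Lambda$ over a field $k$, the density
question takes a concrete form. A nonzero finite-dimensional module $M$
defines the rank function
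\[
 \rho_M(A)=\frac{\operatorname{rank}_k(A\colon M^n\to M^m)}{\dim_kM}
 \qquad(A\in M_{m,n}(\Lambda)),
\]
and one asks whether these are dense in $\PP(\Lambda)$ for pointwise
convergence. Working over finite fields, Elek posed this as an analogue of
the Connes embedding problem, for the rank functions induced from von
Neumann regular rings \cite[Question~1]{Elek}.

The closest earlier results concern special rank functions or special
rings. Crawley-Boevey showed that integral rank functions come from modules
of finite length over their endomorphism rings \cite{CB92}, and that the
generic modules of a tame algebra come from one-parameter families
\cite{CB91}. Together these results give density for rank functions with
bounded denominators. Jaikin-Zapirain and L\'opez-\'Alvarez computed
$\PP(R)$ for several classes of rings, including Dedekind domains
\cite{JL}. Elek proved that the finite-dimensional modules over a string
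algebra form a hyperfinite family \cite{Elek}, and Eckert did the same for
tame hereditary and clannish algebras \cite{Eckert1,Eckert2}.
Hyperfiniteness of the finite-dimensional modules only gives information
about rank functions which are already known to be limits. We treat all
rank functions on all tame algebras. Algebras of finite representation type
are counted as tame.

\begin{maintheorem}\label{thm:A}
Let $\Lambda$ be a tame algebra of dimension $D$ over an algebraically
closed field, let $\rho\in\PP(\Lambda)$, and let $L\geq2D$. There is a
nonzero finite-dimensional module $M$, whose indecomposable summands have
dimension at most $L$, such that
\[
 |\rho(A)-\rho_M(A)|\leq\frac{228\,D^4}{L}\,m
 \qquad\text{for all }m,n\text{ and all }A\in M_{m,n}(\Lambda).
\]
\end{maintheorem}

Thus a single module approximates $\rho$ on all matrices at once, at a rate
which depends only on the dimension of the algebra. The qualitative
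statement descends to any ground field. For finite fields it answers
Elek's question in the tame case.

\begin{maintheorem}\label{thm:B}
Let $\Lambda$ be a finite-dimensional algebra over a field $k$ such that
$\Lambda\otimes_k\bar k$ is tame. Then the functions $\rho_M$ are dense in
$\PP(\Lambda)$. In particular, their closure is a Choquet simplex, and each
of its extreme points is a limit of functions $\rho_M$ with $M$
indecomposable.
\end{maintheorem}

The dual form of density is a completeness theorem for rank inequalities.
The Malcolmson preorder $\preceq_{\mathrm M}$ on matrices
\cite[Definition~3.1]{HL} is generated by the relations
\[
 UAV\preceq_{\mathrm M}A,\qquad
 \begin{pmatrix}A&0\\0&B\end{pmatrix}\preceq_{\mathrm M}
 \begin{pmatrix}A&C\\0&B\end{pmatrix}.
\]
It records the comparisons which follow formally from the Sylvester axioms.

\begin{maintheorem}\label{thm:C}
Let $\Lambda$ be as in Theorem~\ref{thm:B}, and let $A,B$ be matrices over
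$\Lambda$. The following are equivalent.
\begin{enumerate}
\item $\rho_M(A)\leq\rho_M(B)$ for every nonzero finite-dimensional
module $M$.
\item $\rho(A)\leq\rho(B)$ for every $\rho\in\PP(\Lambda)$.
\item For every $q\geq1$ there are $n\geq1$ and a matrix $Z$ with
$A^{\oplus qn}\oplus Z\preceq_{\mathrm M}B^{\oplus qn}\oplus1_n\oplus Z$.
\end{enumerate}
\end{maintheorem}

Condition (1) is a matrix form of the Hom order, so
Theorem~\ref{thm:C} may be compared with Riedtmann's work on that order and
degenerations \cite{Riedtmann}. We do not decide whether the term $1_n$ can
be omitted, and we make no claim about wild algebras.

To prove Theorem~\ref{thm:A}, we realize $\rho$ by a representation of
$\Lambda$ in an abelian category with a real-valued length function. We
then reduce a projective presentation of it by Belitskii's algorithm
\cite{Sergeichuk}, a relative of the bocs reduction of Drozd and
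Crawley-Boevey \cite{Drozd,CB88}. The algorithm glues indecomposable pieces,
which we call clusters, into larger ones. Two difficulties arise. First,
subobjects need not have complements. We supply the complements by
adjoining generic morphisms, in the spirit of
\cite[Chapter~7]{Schofield}. Second, the multiplicities are real numbers,
so the algorithm need not stop. The main step is to show that, over a tame
algebra, a cluster of any size is attached to the rest of the presentation
through at most four generators and four relations. A fifth would produce
the five subspace problem. Large clusters can therefore be split off at a
small relative cost, and the algorithm stops on what remains.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:generic}
constructs the generic morphisms. Section~\ref{sec:reduction} describes the
reduction. We prove the splitting theorem in Section~\ref{sec:split} and
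deduce Theorems~\ref{thm:A}--\ref{thm:C} in Section~\ref{sec:simplex}.

\section{Preliminaries}\label{sec:prelim}
Until the proof of Theorem~\ref{thm:B}, the field $k$ is algebraically
closed and $\Lambda$ is a $k$-algebra of finite dimension $D$. Modules over
$\Lambda$ are finite-dimensional left modules. Categories are essentially
small and $k$-linear, and functors are $k$-linear.

\begin{definition}\label{def:rank}
A \emph{rank function} on an additive category is a function $\rho$ from
its morphisms to $[0,\infty)$ such that $\rho(0)=0$,
$\rho(gf)\leq\min\{\rho(f),\rho(g)\}$, and
\[
 \rho\begin{pmatrix}f&h\\0&g\end{pmatrix}\geq\rho(f)+\rho(g),
 \quad\text{with equality if }h=0.
\]
The space $\PP(\Lambda)$ consists of the rank functions on the category of
matrices over $\Lambda$ which satisfy $\rho(1)=1$.
\end{definition}

\begin{definition}
A \emph{length category} is an abelian category $\cA$ with a function
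$\ell$ from its objects to $[0,\infty)$ which is additive on short exact
sequences and vanishes only on zero objects. We put $\rk f=\ell(\im f)$. An
\emph{extension} of $\cA$ is an exact functor to another length category
which preserves $\ell$. A \emph{$\Lambda$-object} is an object $\mathbf M$
with an algebra homomorphism $\Lambda\to\End(\mathbf M)$.
\end{definition}

We identify objects and morphisms with their images in an extension. For a
finite-dimensional vector space $U$ and an object $V$, the object
$U\otimes V$ is a sum of $\dim U$ copies of $V$. The next construction is
standard; compare \cite{CB92}.

\begin{proposition}\label{prop:length}
If $\rho$ is a rank function on an additive category $\mathcal C$, there is
a functor $\Phi$ from $\mathcal C$ to a length category with
$\rk\Phi(f)=\rho(f)$ for all $f$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the category of finitely presented contravariant
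functors on $\mathcal C$. It contains $\mathcal C$ by the Yoneda embedding.
For $f\colon P\to Q$ put $d(\coker f)=\rho(1_Q)-\rho(f)$. This is well
defined and additive on direct sums, and
$d(N_3)\leq d(N_2)\leq d(N_1)+d(N_3)$ whenever
$N_1\to N_2\to N_3\to0$ is exact. Indeed, each assertion involves finitely
many objects, so it follows from the correspondence between matrix and
module rank functions \cite[Theorem~2.9]{HL} for the endomorphism ring of
their direct sum.

The finitely presented covariant functors on $\mathcal M$ form an abelian
category $\mathcal B$. Each $F\in\mathcal B$ has a projective resolution
\[
 0\to\Hom(N_3,-)\to\Hom(N_2,-)\to\Hom(N_1,-)\to F\to0
\]
with $N_1\to N_2\to N_3\to0$ exact. The Euler characteristic
$\ell(F)=d(N_1)-d(N_2)+d(N_3)$ is therefore well defined, additive and
nonnegative. For $f\colon P\to Q$ in $\mathcal C$, the image of
$\Hom(Q,-)\to\Hom(P,-)$ has length $d(Q)-d(\coker f)=\rho(f)$. Take the
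quotient of $\mathcal B$ by the Serre subcategory $\{\ell=0\}$ and pass to
the opposite category.
\end{proof}

\begin{definition}[\cite{Drozd,CB88}]
The algebra $\Lambda$ is \emph{tame} if, for each $d$, there are finitely
many $\Lambda$-$k[x]$-bimodules, free of finite rank over $k[x]$, such that
every indecomposable module of dimension $d$ is isomorphic to
$B/B(x-\lambda)$ for one of these bimodules $B$ and some $\lambda\in k$.
\end{definition}

Finitely many exceptions can be absorbed as constant families, so this is
the usual definition. Duality shows that $\Lambda^{\mathrm{op}}$ is tame if
$\Lambda$ is. Tameness will be used only through the following count. Two
maps $P^1\to P^0$ are isomorphic if they differ by automorphisms of $P^1$
and $P^0$.

\begin{lemma}\label{lem:count}
Let $\Lambda$ be tame, let $P^0,P^1$ be projective modules, and let
$z\colon\Theta\to\Hom_\Lambda(P^1,P^0)$ be a morphism of varieties. If each
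set $\{\theta':z(\theta')\cong z(\theta)\}$ has dimension at most $e$, then
$\dim\Theta\leq e+\dim P^0$.
\end{lemma}

\begin{proof}
Taking direct sums, we find finitely many algebraic families
$(M_c)_{c\in k^r}$, with $r\leq\dim P^0$, which contain every module of
dimension at most $\dim P^0$ up to isomorphism. For each family, the set of
pairs $(\theta,c)$ with $\coker z(\theta)\cong M_c$ is constructible by
Chevalley's theorem. Two maps $P^1\to P^0$ with isomorphic cokernels are
isomorphic, by uniqueness of minimal presentations and the Krull--Schmidt
theorem. So the fibres of this set over $k^r$ have dimension at most $e$.
The projections of these finitely many sets cover $\Theta$.
\end{proof}

\section{Generic morphisms}\label{sec:generic}
Let $A,B$ be objects of a length category $\cA$, and let
$\cA\langle t\rangle$ be obtained by freely adjoining a morphism
$t\colon B\to A$. This additive category has the same objects as $\cA$.
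Separating the leftmost occurrence of $t$ gives
\begin{equation}\label{eq:free}
 \Hom_{\cA\langle t\rangle}(P,Q)=\Hom_\cA(P,Q)\oplus
 \bigl(\Hom_\cA(A,Q)\otimes_k\Hom_{\cA\langle t\rangle}(P,B)\bigr).
\end{equation}
Hence each $f\colon P\to Q$ in $\cA\langle t\rangle$ has a
\emph{realization}
\[
 b_j=\beta_j+\sum_{h<j}\gamma_{jh}\,t\,b_h\quad(1\leq j\leq n),\qquad
 f=\varphi+\sum_j\psi_j\,t\,b_j,
\]
where $b_j\colon P\to B$ and the coefficients
$\beta_j,\gamma_{jh},\varphi,\psi_j$ belong to $\cA$. We call the first $n$
equations its \emph{steps}. Let $L\subseteq P\oplus B^n\oplus A^n$ be the
subobject defined, in coordinates $(p,v,w)$, by
\[
 v_j=\beta_jp+\sum_{h<j}\gamma_{jh}w_h,\qquad
 \varphi p+\sum_j\psi_jw_j=0.
\]
For a subspace $F\subseteq k^n$ put
$L_F=L\cap\bigl(P\oplus(B\otimes F)\oplus(A\otimes F)\bigr)$. On $L_F$, the
conditions $w_j=tv_j$ amount to $\dim F$ equations with values in $A$. We
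therefore define
\[
 \kappa(f)=\sup_F\bigl(\ell(L_F)-\ell(A)\dim F\bigr).
\]
This formula is modelled on the description of noncommutative rank by
Fortin and Reutenauer \cite{FR}.

\begin{proposition}\label{prop:generic}
The number $\kappa(f)$ does not depend on the realization. There is an
extension of $\cA$, factoring through $\cA\langle t\rangle$, in which the
kernel of each $f$ has length $\kappa(f)$.
\end{proposition}

\begin{proof}
First append a step with $\psi_{n+1}=0$, obtaining a subobject $L'$. Let
$F'\subseteq k^{n+1}$ have projection $F\subseteq k^n$. If $F'=F\oplus k$,
then $L'_{F'}\cong L_F\oplus A$. Otherwise $\dim F'=\dim F$ and $L'_{F'}$
embeds in $L_F$. So $\kappa$ is unchanged.

Next suppose that the $b_j$ are linearly dependent over $k$, and take the
first $j$ for which $b_j$ is a combination of its predecessors. A triangular
change of coordinates in $k^n$ preserves $\kappa$ and makes $b_j=0$. By
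\eqref{eq:free}, the coefficients of the $j$th step then vanish, so $v_j=0$
on $L$. If $F_0$ is the intersection of $F$ with the $j$th coordinate
hyperplane, then $L_{F_0}=L_F\cap\{w_j=0\}$, and
$\ell(L_F/L_{F_0})\leq\ell(A)\dim(F/F_0)$. So only subspaces of that
hyperplane matter, and deleting the $j$th step preserves $\kappa$.

Given two realizations of $f$, we use the first operation and a permutation
of indices to give them the same steps. We then use the second to make the
$b_j$ linearly independent. By \eqref{eq:free}, the realizations now
coincide. Thus $\kappa(f)$ is well defined. For $f$ in $\cA$, the choice
$n=0$ gives $\kappa(f)=\ell(\ker f)$.

Let $f\colon P\to Q$ and $g\colon Q\to Q'$ have realizations with $n$ and
$n'$ steps. Substitution gives a realization of $gf$. For $F\subseteq k^n$,
the object $L_F(f)$ embeds in $L_{F\oplus0}(gf)$. For $F'\subseteq k^{n'}$,
the object $L_{k^n\oplus F'}(gf)$ is the pullback of
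$P\oplus A^n\to Q\leftarrow L_{F'}(g)$. Hence
\[
 \kappa(gf)\geq\kappa(f),\qquad \kappa(gf)\geq\ell(P)-\ell(Q)+\kappa(g).
\]

Finally, consider
$f=\left(\begin{smallmatrix}f_1&h\\0&f_2\end{smallmatrix}\right)$ with
domain $P_1\oplus P_2$. Realize $f_1$ by $n_1$ steps on $P_1$, and both $h$
and $f_2$ by $n_2$ steps on $P_2$. For $F\subseteq k^{n_1}\oplus k^{n_2}$,
let $F_1=F\cap k^{n_1}$ and let $F_2$ be the projection to $k^{n_2}$. The
exact sequence
\[
 0\to L_{F_1}(f_1)\to L_F(f)\to L_{F_2}(f_2)
\]
gives $\kappa(f)\leq\kappa(f_1)+\kappa(f_2)$. If $h=0$, the subspaces
$F=F_1\oplus F_2$ give equality.

These inequalities show that $f\mapsto\ell(P)-\kappa(f)$ is a rank function
on $\cA\langle t\rangle$. Apply Proposition~\ref{prop:length}. The resulting
functor on $\cA$ preserves the ranks of all morphisms, and is therefore
exact.
\end{proof}

\begin{corollary}\label{cor:split}
Any given monomorphism $\iota\colon A\to B$ splits in some extension.
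\end{corollary}

\begin{proof}
Realize $t\iota$ with the single step $b_1=\iota$. The subspaces $F=0$ and
$F=k$ both give the value $0$, so $\kappa(t\iota)=0$. A monomorphism between
objects of equal length is an isomorphism.
\end{proof}

The following is an analogue of von Neumann's approximation by algebraic
elements in continuous rings. Write $J_s(\lambda)$ for a Jordan block.

\begin{proposition}\label{prop:jordan}
Let $T\in\End(V)$ and $\eta>0$. In some extension there is
$T'\in\End(V)$ with $\rk(T-T')\leq\eta$ such that $(V,T')$ is isomorphic to
a finite direct sum of pairs
$(k^s\otimes V_{s,\lambda},\,J_s(\lambda)\otimes1)$.
\end{proposition}

\begin{proof}
Put $\eps=\eta/3$, choose $m\geq1$ with $\ell(V)/m\leq\eps$, and put
$\beta=\eps/m$. Eigenspaces are independent, so only finitely many $\lambda$
satisfy $\ell(\ker(T-\lambda))>\beta$. Let $h$ be the product of the
corresponding polynomials $(x-\lambda)^q$, and put $K=\ker h(T)$ and
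$I=\im h(T)$. For large $q\geq1$,
\[
 \ell(V/(K+I))=\ell(K\cap I)=\ell(\ker h(T)^2)-\ell(\ker h(T))\leq\beta .
\]
By Corollary~\ref{cor:split}, we may write $K=(K\cap I)\oplus K'$ and
$V=I\oplus K'\oplus C$. Then $T$ differs by rank at most $2\beta$ from
$T|_I\oplus T_1\oplus0$, where $T_1$ is induced on $K'\cong K/(K\cap I)$.
Since $h(T_1)=0$, the usual construction of the Jordan form applies to
$T_1$. It requires only finitely many complements, which
Corollary~\ref{cor:split} provides.

It remains to treat $T|_I$, all of whose eigenspaces have length at most
$\beta$. If $\ell(I)\leq\eps$, replace it by zero. Otherwise
$\beta\leq\ell(I)/m$. The functor $Y\mapsto Y^m$, with the length $\ell/m$
on its target, is an extension. We may thus assume that $I=B^m$ and
$T|_I=T_0^{\oplus m}$, where $\ell(\ker(T_0-\lambda))\leq\ell(B)/m$ for
every $\lambda$.

Adjoin a generic morphism $t\colon B\to I$ and consider
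\[
 f=(t,Tt,\dots,T^{m-1}t)\colon B^m\to I.
\]
Realize $f$ with the coordinate projections as the $b_j$, and identify $k^m$
with the polynomials of degree less than $m$. Let $F\neq0$ have greatest
common divisor $g$, so that $\dim F\leq m-\deg g$. The evaluation map
$I\otimes F\to I$ has image $g(T)I$. Hence
\[
 \ell(L_F)-\ell(I)\dim F=\ell(B)\dim F-m\rk g(T_0)
 \leq\ell(B)(\dim F-m+\deg g)\leq0 .
\]
Thus $\kappa(f)=0$, and $f$ becomes an isomorphism. The operator
$f^{-1}T|_If$ agrees with the nilpotent shift on the first $m-1$ summands of
$B^m$. So it differs from the shift by rank at most $\ell(B)\leq\eps$. The
total change has rank at most $2\beta+\eps\leq\eta$.
\end{proof}

\section{Reduction of presentations}\label{sec:reduction}
This section recasts Belitskii's algorithm \cite{Sergeichuk} so that
multiplicities may be objects of a length category.

A \emph{vertex} $a$ is an indecomposable projective module $P_a$ together
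with a degree, either $0$ or $1$. A \emph{cluster} $X$ is a finite nonempty
family of vertices together with a homomorphism
$y_X\colon P_X^1\to P_X^0$. Here $P_X^0$ and $P_X^1$ are the sums of its
vertices of degree $0$ and $1$. Its \emph{size} $|X|$ is the number of
vertices.

Given finitely many clusters $(X_i)_{i\in I}$, put
$P^0=\bigoplus_iP^0_{X_i}$ and $P^1=\bigoplus_iP^1_{X_i}$. Inside
$\End_\Lambda(P^0\oplus P^1)$ consider
\[
 R=\End_\Lambda(P^0)\times\End_\Lambda(P^1),\qquad H=\Hom_\Lambda(P^1,P^0),
 \qquad y=\sum_iy_{X_i}\in H .
\]
Let $e_a\in R$ be the projection onto the vertex $a$, and let
$f_i=\sum_{a\in X_i}e_a$. A \emph{multiplicity} is a family
$V=(V_i)_{i\in I}$ of objects in a length category. For a subspace $Y$ of
$R$ or $H$ which is stable under multiplication by the $f_i$, write
\[
 Y(V,V')=\bigoplus_{i,j}f_jYf_i\otimes\Hom(V_i,V'_j).
\]
Elements of these spaces multiply as matrices. We also write $y$ for
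$\sum_iy_{X_i}\otimes1_{V_i}$. An element of $H(V,V)$ is a morphism of
$\Lambda$-objects
$\bigoplus_iP^1_{X_i}\otimes V_i\to\bigoplus_iP^0_{X_i}\otimes V_i$, and so
has a rank and a cokernel.

\begin{definition}\label{def:stage}
A \emph{stage} consists of clusters $(X_i)_{i\in I}$, a nilpotent nonunital
subalgebra $J\subseteq R$, and a subspace $W\subseteq H$ satisfying the two
conditions below. A \emph{lift} with multiplicity $V$ is an element
$z\in y+W(V,V)$. A \emph{morphism} $z\to z'$ is an element $r\in R(V,V')$
with $z'r=rz$. A lift is \emph{finite} if the $V_i$ are finite-dimensional
vector spaces.
\begin{enumerate}
\item[(S1)] $J$ and $W$ are stable under multiplication by each $e_a$ on
either side, and $JW+WJ\subseteq W$.
\item[(S2)] Every morphism between finite lifts belongs to
$(J+\sum_ikf_i)(V,V')$.
\end{enumerate}
\end{definition}

For lifts $z,z'$ we write $Y(z,z')$ in place of $Y(V,V')$. Put
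\[
 N=\{r\in J:[r,y]\in W\},\qquad S=N\oplus\bigoplus_ikf_i .
\]
Then $S$ is an algebra with nilpotent ideal $N$, and $W$ is an $S$-bimodule.
The formula
\[
 \delta(r)=z'r-rz
\]
defines a linear map $S(z,z')\to W(z,z')$. By (S2), morphisms between finite
lifts lie in $S(z,z')$. Conjugation by a unit of $S(z,z)$ takes $z$ to
another lift. Deleting a cluster from a stage gives a stage.

The \emph{initial stage} has one cluster of size one for each isomorphism
class of indecomposable projective modules and each degree. For it we take
$J=\rad R$ and $W=H$.

Suppose that $W\neq0$. Since $J$ is nilpotent, there is a decomposition
\begin{equation}\label{eq:top}
 W=W'\oplus kE,\qquad E=e_aEe_b,\qquad JW+WJ\subseteq W',
\end{equation}
with $W'$ stable under all vertex projections. Let $a\in X_i$ and
$b\in X_j$. Each lift has a unique expression
\[
 z=y+E\otimes T+w',\qquad T\colon V_j\to V_i,\quad w'\in W'(V,V).
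\]
We regard $(V,T)$ as a representation of the quiver with vertex set $I$ and
a single arrow $j\to i$. The finite-dimensional indecomposable
representations of this quiver are the simple ones, together with the
identity map $k\to k$ if $i\neq j$, or the Jordan blocks if $i=j$. We give
them their standard bases.

\begin{lemma}\label{lem:step}
Keep this notation.
\begin{enumerate}
\item If $[N,y]\not\subseteq W'$, then replacing $W$ by $W'$ gives a stage,
and every lift is isomorphic to a lift of the new stage.
\item Suppose that $[N,y]\subseteq W'$. Let $(U,T_0)=\bigoplus_c(U^c,T^c)$
be a finite sum of pairwise nonisomorphic indecomposable representations.
Let $X^c$ be the cluster $\bigoplus_lX_l\otimes U^c_l$ with the map
$y+E\otimes T^c$. Then the $X^c$ are the clusters of a stage whose space $W$
is $W'(U,U)$. Its lifts with multiplicity $(V_c)$ are the old lifts with
$(V,T)=\bigoplus_c(U^c,T^c)\otimes V_c$.
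\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conditions (S1) and (S2) are inherited. Choose $r\in f_iNf_j$ with
$[r,y]\equiv E$ modulo $W'$, and put $g=1-r\otimes T$. By \eqref{eq:top},
\[
 gzg^{-1}=z+[g,z]g^{-1}\equiv z-E\otimes T\pmod{W'(V,V)}.
\]

(2) Each $U_l$ has a complete flag of coordinate subspaces which is
preserved by $\End(U,T_0)$. If $i\neq j$, use $\ker T_0\subseteq U_j$ and
$\im T_0\subseteq U_i$. If $i=j$, use on each generalized eigenspace the
subspaces
\[
 \ker\nu^{p-1}+(\ker\nu^p\cap\im\nu^q),\qquad \nu=T_0-\lambda .
\]
These form a complete flag, because the Jordan blocks with eigenvalue
$\lambda$ have distinct sizes. Let $\mathfrak n_l\subseteq\End(U_l)$ consist
of the strictly triangular matrices for the chosen flag, and put
\[
 J'=J(U,U)+\sum_l\sum_{a'\in X_l}e_{a'}\otimes\mathfrak n_l .
\]
This is a nilpotent algebra, and $J'$ and $W'(U,U)$ satisfy (S1). The
description of the new lifts is immediate.

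A morphism $r$ between new finite lifts is also a morphism between old ones.
So $r=\sum_lf_l\otimes r_l+n$, where $n$ has coefficients in $N$. Reading
$z'r=rz$ modulo $W'$, and using $[N,y]\subseteq W'$, we see that $(r_l)$ is
a morphism of quiver representations. Its coefficients therefore lie in
\[
 \End(U,T_0)=\bigoplus_ck1_{U^c}\oplus\rad\End(U,T_0).
\]
The radical preserves the flags and is nilpotent, so it acts on $U_l$
through $\mathfrak n_l$. This proves (S2).
\end{proof}

\section{Splitting off a cluster}\label{sec:split}
Throughout this section $\Lambda$ is tame. Fix a stage and one of its
clusters $X=X_i$. For an object $V'$, let $X\otimes V'$ be the lift
$y_X\otimes1_{V'}$, with multiplicity concentrated at $i$. We write $X$ for
$X\otimes k$. For a set $\Omega$ of vertices, put
$e_\Omega=\sum_{a\in\Omega}e_a$.

\begin{proposition}\label{prop:four}
There is a set $\Omega$ of at most four vertices of $X$ such that, for every
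finite lift $z$,
\begin{equation}\label{eq:four}
 W(z,X)=\delta(N(z,X))+e_\Omega W(z,X).
\end{equation}
\end{proposition}

\begin{proof}
Iterating \eqref{eq:top}, we obtain a chain
$W=W_0\supset\dots\supset W_p=0$, stable under the vertex projections, with
\[
 W_j=W_{j+1}\oplus kE_j,\qquad E_j=e_{a_j}E_je_{b_j},\qquad
 JW_j+W_jJ\subseteq W_{j+1}.
\]
Starting with $\Omega_0=\varnothing$, define recursively
\[
 C_j(z)=\delta(N(z,X))+e_{\Omega_j}W(z,X)+W_{j+1}(z,X).
\]
Call $j$ \emph{critical} if $C_j(z)\neq W(z,X)$ for some finite lift $z$.
Put $\Omega_{j+1}=\Omega_j\cup\{a_j\}$ if $j$ is critical, and
$\Omega_{j+1}=\Omega_j$ otherwise. Induction on $j$ gives
\begin{equation}\label{eq:level}
 W(z,X)=C_j(z)+(kE_j)(z,X)
\end{equation}
for every finite lift. In particular, $a_j\in X$ when $j$ is critical, and
$\Omega=\Omega_p$ satisfies \eqref{eq:four}. We must show that at most four
indices are critical. Note that $C_j(z)u\subseteq C_j(z')$ for every
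morphism $u\colon z'\to z$ of finite lifts.

\smallskip
\emph{Step 1.} Let $j$ be critical. We construct a finite lift $z$ and an
element $\xi\in(kE_j)(z,X)$, not in $C_j(z)$, with two properties:
\begin{enumerate}
\item[(a)] $\delta(S(z,X))\subseteq C_j(z)$;
\item[(b)] if $u\colon X\to z$ is a morphism and $\xi u\in C_j(X)$, then
$u\in N(X,z)$.
\end{enumerate}
Choose $z$ with $C_j(z)\neq W(z,X)$ whose multiplicity $V$ has least total
dimension. Let $b_j\in X_l$. By \eqref{eq:level}, there is a linear map
$T\colon V_l\to V_i$ such that
\[
 \delta(f_i\otimes\pi)\equiv E_j\otimes\pi T\pmod{C_j(z)}
 \qquad(\pi\in V_i^*).
\]
Replace $z$ by $z+E_j\otimes T$. This subtracts $E_j\otimes\pi T$ from
$\delta(f_i\otimes\pi)$. It leaves $C_j(z)$ unchanged, since
$NE_j\subseteq W_{j+1}$. Thus (a) holds. Choose $\xi$ by \eqref{eq:level}.

Suppose that $u$ violates (b). Then $u=f_i\otimes v+n$ with
$0\neq v\in V_i$ and $n\in N(X,z)$. Choose $\pi\in V_i^*$ with $\pi(v)=1$.
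Conjugation by $1+n(f_i\otimes\pi)$ brings $z$ to the form
\[
 \begin{pmatrix}y_X&w\\0&z_1\end{pmatrix},
\]
with $u$ the inclusion of the first summand. Here $z_1$ is a smaller lift.
Write $\xi=(\xi u,\xi_1)$ in these coordinates. For $r\in N(X,X)$ we have
$\delta(r,0)=(\delta(r),-rw)$. Since $\xi u\in C_j(X)$, it follows that
$\xi\equiv(0,\xi_1')$ modulo $C_j(z)$ for some $\xi_1'\in W(z_1,X)$. By
minimality, $\xi_1'\in C_j(z_1)$. Composing with the projection $z\to z_1$
gives $(0,\xi_1')\in C_j(z)$. Hence $\xi\in C_j(z)$, a contradiction.

\smallskip
\emph{Step 2.} Suppose that $j_1<\dots<j_5$ are critical, and let
$(z_s,\xi_s)$ be given by Step~1 for $j_s$. For injective linear maps
$\iota_1,\dots,\iota_5\colon k^n\to k^{2n}$, form the lift
\[
 z(\iota)=\begin{pmatrix}
 y_X\otimes1_{2n}&\xi_1\otimes\iota_1&\cdots&\xi_5\otimes\iota_5\\
 &z_1\otimes1_n&&\\ &&\ddots&\\ &&&z_5\otimes1_n
 \end{pmatrix}.
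\]
Let $g\colon z(\iota)\to z(\iota')$ be an isomorphism, with blocks
$g_{ss'}$ for $0\leq s,s'\leq5$. By (S2), both $g$ and $g^{-1}$ have
coefficients in $S$. Write $g_{00}\equiv f_i\otimes h$ modulo $N$, with
$h\in M_{2n}(k)$. We claim that
\begin{equation}\label{eq:five}
 h\in GL_{2n}(k),\qquad h(\im\iota_s)=\im\iota'_s\quad(1\leq s\leq5).
\end{equation}
We use the following observation. If $s'<s$, then $\xi_{s'}$ has
coefficients in $e_{\Omega_{j_s}}W$. If $s'>s$, it has coefficients in
$W_{j_s+1}$. In both cases its right multiples by elements of $S$ vanish
modulo $C_{j_s}$.

Consider the blocks of the equation $z(\iota')g=gz(\iota)$. For $s\geq1$,
the $(s,0)$ block says that each entry $u$ of $g_{s0}$ is a morphism
$X\to z_s$. The $(0,0)$ block is
\[
 \delta(g_{00})+\sum_{s'\geq1}(\xi_{s'}\otimes\iota'_{s'})g_{s'0}=0 .
\]
Since $\delta(f_i\otimes h)=0$, the entries of $\delta(g_{00})$ lie in
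$\delta(N(X,X))$. By the observation, the entries of
$(\xi_s\otimes\iota'_s)g_{s0}$ lie in $C_{j_s}(X)$. As $\iota_s'$ is
injective, $\xi_su\in C_{j_s}(X)$ for every entry $u$ of $g_{s0}$. By (b),
$g_{s0}$ has coefficients in $N$. So $g$ is block triangular modulo $N$, and
$h$ is invertible.

For $s\geq1$, the $(0,s)$ block is
\[
 \delta(g_{0s})+\sum_{s'\geq1}(\xi_{s'}\otimes\iota'_{s'})g_{s's}
 =g_{00}(\xi_s\otimes\iota_s).
\]
Use (a), the observation, and the inclusion
$NE_{j_s}\subseteq W_{j_s+1}$. We obtain, entrywise,
\[
 (\xi_s\otimes\iota'_s)g_{ss}\equiv\xi_s\otimes h\iota_s
 \pmod{C_{j_s}(z_s)}.
\]
Apply any functional $\varphi$ on $k^{2n}$ which vanishes on $\im\iota'_s$.
Since $\xi_s\notin C_{j_s}(z_s)$, we get $\varphi h\iota_s=0$. This proves
\eqref{eq:five}.

Now let $\iota_s=\binom{1_n}{B_s}$, where $(B_1,\dots,B_5)$ ranges over
$\Theta=M_n(k)^5$. By \eqref{eq:five}, the parameters which give one
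isomorphism class form a set of dimension at most $\dim GL_{2n}=4n^2$. The
underlying projective modules have dimension at most $cn$, with $c$
independent of $n$. Lemma~\ref{lem:count} gives $5n^2\leq4n^2+cn$, which is
false for large $n$.
\end{proof}

The same set $\Omega$ works for arbitrary multiplicities. The proof uses a
truncation argument due to Bergman; see \cite{HM}.

\begin{lemma}\label{lem:transfer}
There are sets $\Omega,\Omega'$, each of at most four vertices of $X$, such
that for every lift $z$ and every object $V'$ in a length category,
\begin{align*}
 W(z,X\otimes V')&=\delta(N(z,X\otimes V'))+e_\Omega W(z,X\otimes V'),\\
 W(X\otimes V',z)&=\delta(N(X\otimes V',z))+W(X\otimes V',z)e_{\Omega'}.
\end{align*}
\end{lemma}

\begin{proof}
Take $\Omega$ from Proposition~\ref{prop:four}. Choose bases of the spaces
$f_{l'}Wf_l$, and let $\Gamma$ be the path algebra of the quiver on $I$ with
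one arrow $\alpha\colon l\to l'$ for each basis element $E_\alpha$. A lift
$z=y+\sum_\alpha E_\alpha\otimes z_\alpha$ makes
$\mathbf N=\bigoplus_l\Hom(V_l,V')$ a right $\Gamma$-module. For $V'=k$ and
finite $z$, all finite-dimensional right $\Gamma$-modules arise in this way.
For $r\in f_iNf_l$ and $\varphi\colon V_l\to V'$,
\[
 \delta(r\otimes\varphi)=-[r,y]\otimes\varphi
 -\sum_\alpha rE_\alpha\otimes\varphi z_\alpha .
\]
Hence the cokernel of $\delta$ on $N(z,X\otimes V')$, taken modulo
$e_\Omega W$, is $\mathbf N\otimes_\Gamma C$ for a fixed left
$\Gamma$-module $C$. This module has finitely many generators, each
belonging to one index $l\in I$, and its relations involve only paths of
length at most one.

Suppose that $C\neq0$. Let $C_0$ be the span of the generators, and put
$C_1=C_0+\sum_\alpha\alpha C_0$. Extend the action of each arrow linearly
from $C_0$ to $C_1$, respecting the decomposition over $I$. Then $C_1$ is a
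finite-dimensional module in which the generators satisfy the relations of
$C$. So $\Hom_\Gamma(C,C_1)\neq0$, that is, $C_1^*\otimes_\Gamma C\neq0$.
This contradicts \eqref{eq:four}. Thus $C=0$, which is the first assertion.

The duality $\Hom_\Lambda(-,\Lambda)$ interchanges the two degrees and turns
our stage into a stage over the tame algebra $\Lambda^{\mathrm{op}}$. The
first assertion for that stage, in the opposite length category, is the
second assertion.
\end{proof}

\begin{theorem}\label{thm:split}
Let $z$ be a lift with multiplicity $V$ in a length category. There is
$\tilde z\in H(V,V)$ with
\[
 \rk(z-\tilde z)\leq8D\,\ell(V_i),\qquad
 \tilde z\cong(X\otimes V_i)\oplus z_1,
\]
where $z_1$ is a lift, with multiplicity $(V_l)_{l\neq i}$, of the stage
obtained by deleting $X$.
\end{theorem}

\begin{proof}
Let $\iota\in S(X\otimes V_i,z)$ and $\pi\in S(z,X\otimes V_i)$ be the
canonical inclusion and projection. Apply Lemma~\ref{lem:transfer} to
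$\delta(\iota)$ and $\delta(\pi)$. We obtain $u\equiv\iota$ and
$v\equiv\pi$ modulo $N$ such that
\[
 zu-uy_X\in W(X\otimes V_i,z)e_{\Omega'},\qquad
 vz-y_Xv\in e_\Omega W(z,X\otimes V_i).
\]
Each of these two morphisms factors through a sum of at most four objects
$P_a\otimes V_i$. So each has rank at most $4D\ell(V_i)$.

As $vu\equiv1$ modulo $N$, it is invertible. Put $v'=(vu)^{-1}v$ and
$e=uv'$. Then $e$ is an idempotent in $S(z,z)$, congruent to $f=\iota\pi$
modulo $N$. Define
\[
 \tilde z=uy_Xv'+(1-e)z(1-e).
\]
Since $v(1-e)=0$, we have
\[
 z-\tilde z=(zu-uy_X)v'+u(vu)^{-1}(vz-y_Xv)(1-e),
\]
which gives the rank bound. The map $u$ identifies $X\otimes V_i$ with the
part of $\tilde z$ on the image of $e$. The unit $g=ef+(1-e)(1-f)$ of
$S(z,z)$ satisfies $gf=eg$. It identifies the other part with
$z_1=(1-f)g^{-1}zg(1-f)$, which is a lift.
\end{proof}

\section{The simplex of rank functions}\label{sec:simplex}
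We first show that any representation of a tame algebra in a length category
is close to a finite sum of small modules.

\begin{theorem}\label{thm:structure}
Let $\Lambda$ be tame, let $\mathbf M$ be a $\Lambda$-object with
$\ell(\mathbf M)=1$, and let $K\geq1$ be an integer. In some extension there
is a $\Lambda$-object
\[
 \mathbf M_*=\bigoplus_{c=1}^qM_c\otimes V_c,\qquad \dim M_c\leq2KD,
\]
where the $M_c$ are modules, such that $\mathbf M$ and $\mathbf M_*$ have a
common quotient with both kernels of length at most $19D^3/K$.
\end{theorem}

\begin{proof}
The object $\mathbf M$ is the cokernel of
\[
 z_0\colon\Lambda\otimes\Lambda\otimes\mathbf M\to\Lambda\otimes\mathbf M,
 \qquad a\otimes b\otimes m\mapsto ab\otimes m-a\otimes bm .
\]
Decomposing $\Lambda$ into indecomposable projectives exhibits $z_0$ as a
lift of the initial stage. Its \emph{mass} $\sum_i|X_i|\ell(V_i)$ is at most
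$D+D^2\leq2D^2$. Call a cluster \emph{large} if its size exceeds $K$, and
\emph{small} otherwise. We repeat the following operations, changing the
stage, the lift and, when necessary, the length category.

If there is a large cluster $X_i$, split off $X_i\otimes V_i$ by
Theorem~\ref{thm:split} and set it aside. If all clusters are small and
$W\neq0$, choose a decomposition \eqref{eq:top} and proceed in one of three
ways.
\begin{enumerate}
\item[(i)] If $[N,y]\not\subseteq W'$, apply Lemma~\ref{lem:step}(1).
\item[(ii)] If $[N,y]\subseteq W'$ and $i\neq j$, split the kernel and the
image of $T$ by Corollary~\ref{cor:split}, and apply
Lemma~\ref{lem:step}(2). We keep all old clusters, possibly with zero
multiplicity, and add the cluster obtained by joining $X_i$ and $X_j$ along
$E$.
\item[(iii)] If $[N,y]\subseteq W'$ and $i=j$, replace $T$ by the operator
$T'$ of Proposition~\ref{prop:jordan}, and apply Lemma~\ref{lem:step}(2).
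The $h$th time that this happens, take $\eta=2^{-h}/K$. The cluster $X_i$ is
replaced by finitely many clusters, each a chain of copies of $X_i$ given by
a Jordan block. The other clusters are kept.
\end{enumerate}
These three operations preserve the mass.

We claim that the process stops. Each operation (i)--(iii) acts on a pair of
small clusters $(X_i,X_j)$. It either lowers $\dim f_iWf_j$ or ends the
existence of $X_i$, and it does not raise this dimension for any surviving
pair. So each pair is acted on finitely often.

We show by induction on $s\leq K$ that only finitely many clusters of size
$s$ ever appear. Finitely many are initial or arise from smaller clusters.
Each of the others arises in (iii), through a Jordan block of size one, from
a cluster of the same size. A cluster has finitely many such children, and
each child has a smaller value of $\dim f_iWf_i$ than its parent. So these
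descendants form finite trees, which completes the induction. Thus there are
finitely many operations (i)--(iii), and hence finitely many large clusters.
This proves the claim.

At the end $W=0$, and the remaining lift is $\bigoplus_iX_i\otimes V_i$ with
every $X_i$ small. A cluster which was set aside either arose in (ii), and
has size at most $2K$, or is a chain $X$ of copies of a small cluster $X'$.
In the second case, let $s_0$ be least with $s_0|X'|>K$, and remove every
$s_0$th link of the chain. The pieces have size at most $2K$. At most
$|X|/K$ links are removed, and each has $k$-rank at most $D$.

We now add up the ranks of all changes. A large cluster $X$ with
multiplicity $V_X$ contributes at most
\[
 8D\ell(V_X)+\frac{D|X|}{K}\ell(V_X)\leq\frac{9D}{K}|X|\ell(V_X).
\]
The total mass set aside is at most $2D^2$, and the changes in (iii)
contribute at most $D/K$. Transporting the changes through the intervening
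isomorphisms, we obtain $z_*$ with
\[
 \rk(z_0-z_*)\leq\frac{18D^3+D}{K}\leq\frac{19D^3}{K},
 \qquad z_*\cong\bigoplus_cX_c\otimes V_c,\qquad|X_c|\leq2K .
\]
Put $M_c=\coker y_{X_c}$ and $\mathbf M_*=\coker z_*$. The required common
quotient is $(\Lambda\otimes\mathbf M)/(\im z_0+\im z_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $K=\lfloor L/2D\rfloor$ and $\gamma=19D^3/K$. Then $2KD\leq L$ and
$\gamma\leq76D^4/L$. If $\gamma\geq1$, any simple module will do. So assume
that $\gamma<1$.

By Proposition~\ref{prop:length}, there is a $\Lambda$-object $\mathbf M$ of
length one with $\rho(A)=\rk(A\colon\mathbf M^n\to\mathbf M^m)$. Take
$\mathbf M_*$ from Theorem~\ref{thm:structure}, omitting zero summands. Let
$\sigma(A)$ be the rank of $A$ on $\mathbf M_*$, and let $r(A)$ be its rank
on the common quotient. Both $\rho(A)$ and $\sigma(A)$ lie between $r(A)$ and
$r(A)+m\gamma$. Hence $|\rho(A)-\sigma(A)|\leq m\gamma$, and in particular
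$|1-\sigma(1)|\leq\gamma$. Therefore
\[
 \left|\rho(A)-\frac{\sigma(A)}{\sigma(1)}\right|\leq2m\gamma,\qquad
 \frac{\sigma}{\sigma(1)}
 =\sum_c\frac{\ell(V_c)\dim M_c}{\sigma(1)}\,\rho_{M_c}.
\]
Replace the weights in this convex combination by rational ones, changing
them by at most $\gamma$ in total. The result is $\rho_M$ for a direct sum
$M$ of copies of the $M_c$. It satisfies
$|\rho(A)-\rho_M(A)|\leq3m\gamma\leq228D^4m/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\rho\in\PP(\Lambda)$. For a finite extension $k'\subseteq\bar k$ of $k$
of degree $d$, the regular representation of $k'$ embeds
$\Lambda\otimes_kk'$ in $M_d(\Lambda)$. Restricting $\rho/d$ gives a
normalized rank function on $\Lambda\otimes_kk'$. These functions do not
depend on the choice of bases, and they are compatible as $k'$ grows. So
they define $\bar\rho\in\PP(\Lambda\otimes_k\bar k)$ extending $\rho$.

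By Theorem~\ref{thm:A}, $\bar\rho$ is a limit of functions $\rho_{\bar M}$.
Each $\bar M$ has the form $M\otimes_{k'}\bar k$ for some finite extension
$k'$. Regard $M$ as a $\Lambda$-module. Then $\rho_M$ and $\rho_{\bar M}$
agree on matrices over $\Lambda$. This proves density.

The space $\PP(\Lambda)$ is a Choquet simplex by \cite{LZ}. It is the closed
convex hull of the functions $\rho_M$ with $M$ indecomposable. By Milman's
theorem, its extreme points lie in the closure of that set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Theorem~\ref{thm:B} gives (1)$\Rightarrow$(2). Applying $\rho_M$ to (3) and
letting $q\to\infty$ gives (3)$\Rightarrow$(1).

Assume (2). Let $G$ be the Grothendieck group of the Malcolmson classes of
matrices under direct sum \cite{HL}. Order it by declaring $[A']\leq[B']$
when $A'\oplus Z\preceq_{\mathrm M}B'\oplus Z$ for some $Z$, and identify
elements which are below each other. The class $u=[1]$ is an order unit, and
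the states of $(G,u)$ are exactly the elements of $\PP(\Lambda)$. By (2),
every state is strictly positive on $x=q([B]-[A])+u$. An element on which
all states are strictly positive has a multiple $nx$, with $n\geq1$, which is
an order unit \cite[Theorem~4.12]{Goodearl}. In particular $nx\geq0$, which
is (3).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} B.~Blackadar and D.~Handelman, \emph{Dimension functions and
traces on $C^*$-algebras}, J. Funct. Anal. \textbf{45} (1982), 297--340.

\bibitem{CB88} W.~Crawley-Boevey, \emph{On tame algebras and bocses}, Proc.
London Math. Soc. (3) \textbf{56} (1988), 451--483.

\bibitem{CB91} W.~Crawley-Boevey, \emph{Tame algebras and generic modules},
Proc. London Math. Soc. (3) \textbf{63} (1991), 241--265.

\bibitem{CB92} W.~Crawley-Boevey, \emph{Modules of finite length over their
endomorphism rings}, London Math. Soc. Lecture Note Ser. \textbf{168},
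Cambridge Univ. Press, 1992, 127--184.

\bibitem{Drozd} Yu.~A. Drozd, \emph{Tame and wild matrix problems}, Lecture
Notes in Math. \textbf{832}, Springer, 1980, 242--258.

\bibitem{Eckert1} S.~Eckert, \emph{Tame (hereditary) algebras of amenable
representation type}, arXiv:2012.08461.

\bibitem{Eckert2} S.~Eckert, \emph{Clannish algebras are of amenable
representation type}, arXiv:2208.08838.

\bibitem{Elek} G.~Elek, \emph{Infinite dimensional representations of finite
dimensional algebras and amenability}, Math. Ann. \textbf{369} (2017),
397--439. Numbering follows arXiv:1512.03959.

\bibitem{FR} M.~Fortin and C.~Reutenauer, \emph{Commutative/noncommutative
rank of linear matrices and subspaces of matrices of low rank}, S\'em.
Lothar. Combin. \textbf{52} (2004), Art.~B52f.

\bibitem{Goodearl} K.~R. Goodearl, \emph{Partially ordered abelian groups
with interpolation}, Amer. Math. Soc., 1986.

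\bibitem{HM} J.~W. Helton and S.~McCullough, \emph{A Positivstellensatz for
non-commutative polynomials}, Trans. Amer. Math. Soc. \textbf{356} (2004),
3721--3737.

\bibitem{HL} T.~F. Hung and H.~Li, \emph{Malcolmson semigroups},
arXiv:2201.01432.

\bibitem{JL} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, \emph{On the space
of Sylvester matrix rank functions}, arXiv:2012.15844.

\bibitem{LZ} Z.~Liu and T.~Zhang, \emph{The space of dimension functions on
a $C^*$-algebra}, arXiv:2611.12518.

\bibitem{Ma} Y.~Ma, \emph{The approximation property without the bounded
approximation property in a separable Banach space and its dual},
arXiv:2611.07930.

\bibitem{Malcolmson} P.~Malcolmson, \emph{Determining homomorphisms to skew
fields}, J. Algebra \textbf{64} (1980), 399--413.

\bibitem{Riedtmann} C.~Riedtmann, \emph{Degenerations for representations of
quivers with relations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19}
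(1986), 275--301.

\bibitem{Schofield} A.~H. Schofield, \emph{Representations of rings over
skew fields}, London Math. Soc. Lecture Note Ser. \textbf{92}, Cambridge
Univ. Press, 1985.

\bibitem{Sergeichuk} V.~V. Sergeichuk, \emph{Canonical matrices for linear
matrix problems}, Linear Algebra Appl. \textbf{317} (2000), 53--102.
\end{thebibliography}
\end{document}
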